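\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}[section]
    \newtheorem{corollary}[theorem]{Corollary}
    \newtheorem{lemma}[theorem]{Lemma}
    \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
    \newtheorem{example}[theorem]{Example}
    \newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
    \newtheorem{setup}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oX}{\overline{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}

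\begin{document}

\title[Affine Varieties with Expanding Endomorphisms]
{The Structure of Smooth Affine Varieties with Expanding Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex affine variety and $f:X\to X$ an expanding
endomorphism, that is, one for which infinity is superattracting.
We allow $f$ to ramify, and we do not ask it to extend to any compactification.

We show first that every cohomology class of $X$ is represented by a logarithmic form.

We then prove that $X$ is rationally connected, and that a finite \'etale cover
of $X$ has a smooth equivariant morphism onto an algebraic torus whose fibres
are all simply connected and $\Q$-acyclic.
This yields dynamical characterizations of the \'etale quotients of tori,
and of the toric varieties among affine homogeneous spaces.
\end{abstract}

\maketitle

\section{Introduction}

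The ground field is $\C$, and varieties are irreducible.
Let $X\subseteq\C^N$ be a closed subvariety of dimension $n\ge 1$.

We call an endomorphism $f:X\to X$ {\it expanding} if there are an integer
$k\ge1$ and real numbers $q>1$, $c>0$ with
$$1+|f^k(x)|\ \ge\ c\,(1+|x|)^q\qquad\text{for all }x\in X.$$
The notion does not depend on the embedding, and it forces $f$ to be finite;
see Lemma \ref{lem-basic}.
It is an affine counterpart of being polarized.
The basic example is a power map on a smooth affine toric variety
$(\C^*)^r\times\A^{n-r}$.

Meng and Zhang \cite{MZ} proved that a rationally connected projective manifold
is toric if it has a polarized endomorphism which is \'etale on the complement
of a totally invariant divisor.
Their argument takes place on the compactification and relies on the absence of
ramification in the open part.
In this paper we keep only the open part, assumed affine, and allow any
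ramification. We ask how close to a toric variety it has to be.

Our first result concerns cohomology.
Let $\oX$ be a smooth projective compactification of a smooth variety $X$ such
that $D=\oX\setminus X$ is a simple normal crossing (SNC) divisor. Put
$$\Log^p(X):=H^0(\oX,\Omega^p_{\oX}(\log D)).$$
This space of {\it logarithmic forms} depends only on $X$, and it embeds in
$H^p(X,\C)$.

\begin{theorem}\label{thm-log}
Let $X$ be a smooth affine variety with an expanding endomorphism.
Then $H^p(X,\C)=\Log^p(X)$ for every $p$.
\end{theorem}

A variety is {\it $\Q$-acyclic} if it has the rational cohomology of a point.
We call it {\it rationally connected} if its smooth projective models are so.
The following is our main result.

\begin{theorem}\label{thm-main}
Let $X$ be a smooth affine variety with an expanding endomorphism $f$.
Then $X$ is rationally connected.
Moreover, there are a finite \'etale Galois cover $\tX\to X$, a lift
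$\widetilde f$ of $f$ to $\tX$, a torus $T=(\C^*)^r$ with $r\ge0$, an isogeny
$g$ of $T$, and a morphism $\alpha:\tX\to T$ with
$\alpha\circ\widetilde f=g\circ\alpha$, such that
\begin{itemize}
\item[(1)] $\alpha$ is smooth and surjective;
\item[(2)] every fibre of $\alpha$ is simply connected, $\Q$-acyclic and
rationally connected; and
\item[(3)] $\alpha$ induces isomorphisms on fundamental groups and on rational
cohomology.
\end{itemize}
\end{theorem}

\begin{remark}
Gurjar and Zhang \cite{GZ} classified the smooth affine surfaces with a
non-invertible finite endomorphism when the log Kodaira dimension is
non-negative or the fundamental group is infinite; see also \cite{JSXZ}.
We do not know of an earlier result like Theorem \ref{thm-main} in higher dimension.
Its projective models are the fibrations over abelian varieties in
\cite{Fa, NZ, MaZ} and, for pairs, in \cite{MYY}.
Those results start from an endomorphism of a compact variety, whereas our $f$
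is only a rational map of $\oX$.

Several ideas in the proofs come from elsewhere.
Kawakami and Totaro \cite{KT, To} used traces of differential forms to obtain
Bott vanishing from an endomorphism of a projective variety; we use traces to
lower the order of poles at infinity.
The estimate in Lemma \ref{lem-mass} is a variant of one of Dinh and Sibony
\cite[Proposition 3.10.1]{DS}.
Passing from contracting inverse branches to polynomial growth follows the
Franks--Shub--Gromov treatment of expanding coverings \cite{Gromov}, although
our branches contract only on average.
Section \ref{sec-quot} rests on the algebraicity criterion of Campana and
P\u{a}un \cite{CP}.
\end{remark}

Theorem \ref{thm-main} has two extreme cases, $r=n$ and $r=0$.
The first gives a characterization of tori, in which a topological condition
can replace the hypothesis that $f$ is \'etale.

\begin{corollary}\label{cor-torus}
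For a smooth affine variety $X$ of dimension $n$, the following are equivalent.
\begin{itemize}
\item[(1)] $X$ has a finite \'etale cover isomorphic to $(\C^*)^n$.
\item[(2)] $X$ has an \'etale expanding endomorphism.
\item[(3)] $X$ has an expanding endomorphism, and $H^n(X',\Q)\neq0$ for some
finite \'etale cover $X'$ of $X$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{cor-acyclic}
Let $X$ be a smooth affine variety with an expanding endomorphism.
Suppose that $\pi_1(X)$ is finite, or that the Euler number $e(X)$ is non-zero.
Then $X$ is simply connected and $\Q$-acyclic, and $\OO(X)$ is factorial with
only constant units. If $n=\dim X\le2$, then $X\cong\A^n$.
\end{corollary}

The next statement should be compared with \cite[Theorem 1.1]{MZ}.
Here no compatibility between the endomorphism and the group action is needed.

\begin{corollary}\label{cor-hom}
Let $X$ be an affine variety which is homogeneous under a connected linear
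algebraic group. Then $X$ has an expanding endomorphism if and only if it is
toric, i.e., isomorphic to $(\C^*)^r\times\A^{n-r}$ for some $r$.
\end{corollary}

\begin{example}\label{eg}
(1) Let $f$ be a polarized endomorphism of a normal projective variety $V$, and
$A$ an effective ample Cartier divisor with $f^{-1}$-invariant support.
After iterating $f$, we have $f^*A=qA$ for some $q>1$.
For the canonical section $s$ of $\OO(A)$ and a continuous metric, the function
$\psi=-\log|s|$ then satisfies $\psi\circ f=q\psi+O(1)$.
So $f$ is expanding on $V\setminus A$.
Our results apply whenever $V\setminus A$ is smooth, whatever the singularities
of $V$ along $A$.

(2) If $f$ is expanding and $\sigma$ is any finite endomorphism, for instance an
automorphism, then $\sigma\circ f^k$ is expanding for $k\gg1$.

(3) Let $u:\A^n\to X$ be finite and surjective, and let $v:X\to\A^n$ be a
Noether normalization. If $[m]$ is the $m$-th power map of $\A^n$, then
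$u\circ[m]\circ v$ is expanding for $m\gg1$.
The topology of such varieties was studied by Gurjar \cite{Gu}.
\end{example}

\begin{remark}
Theorem \ref{thm-main} stops short of a toric conclusion in general.
We do not prove that $\alpha$ is locally trivial, nor that its fibres are affine
spaces. By Example \ref{eg}(3), every smooth finite image of an affine space
occurs as a fibre.
We also make no claim on Fakhruddin's question \cite[Question 4.4]{Fa} about
projective varieties.
\end{remark}

\begin{remark}
Both hypotheses of Theorem \ref{thm-main} are needed.
The quotient of $(\C^*)^2$ by inversion is singular and has an expanding
endomorphism, but it has the homotopy type of the $2$-sphere.

Nor is it enough for $f$ to be finite and to expand all reduced cohomology.
Let $X_m=\{x^my-uv=1\}\subset\A^4$, so that $X_1=\mathrm{SL}_2$.
The map $(x,u)$ makes $X_m$ a $\mathbb{G}_a$-torsor over $\A^2\setminus\{0\}$.
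Danielewski's fibre product trick gives $X_1\times\A^1\cong X_m\times\A^1$ over
$\A^2\setminus\{0\}$.
Compose this with the finite map $X_m\to X_1$ given by $x\mapsto x^m$.
We get a finite endomorphism of the simply connected variety
$\mathrm{SL}_2\times\A^1$ which acts on $H^3\cong\Q$ as multiplication by $m$.
\end{remark}

\section{Preliminary results}

\begin{setup}{\bf Notation and terminology.}\label{nat}

Let $X$ be a smooth variety of dimension $n$ and $f$ a finite surjective
endomorphism of $X$. We write $K=\C(X)$ and $d=\deg f$.
A field $\C\subseteq L\subseteq K$ is {\it stable} if $f^*L\subseteq L$.
In this case we put $\deg_Lf:=[L:f^*L]$.
The $p$-th dynamical degree of $f$ is $\lambda_p(f)\ge1$, and $\lambda_n(f)=d$.

We fix $(\oX,D)$ as in the introduction.
By Deligne \cite[\S3.2]{De}, logarithmic forms are closed, and $\Log^p(X)$ maps
isomorphically onto $F^pH^p(X,\C)$.
Logarithmic forms pull back to logarithmic forms.
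So $f^*$ acts on $\Log^p(X)$ injectively, and hence bijectively.

If $X\subseteq\C^N$ is closed, we put
$$\rho:=\log(1+|x|^2),\qquad\omega:=dd^c\rho ,$$
and we choose $\oX$ so that it maps to $\mathbb{P}^N$.
Then $\omega$ is a K\"ahler form on $X$.
It extends to a smooth semipositive form on $\oX$ representing a nef and big
divisor. There is a constant $\delta>0$ such that
\begin{equation}\label{eq-delta}
\rho\le\delta\log(1/|t|)+O(1)
\end{equation}
near a general point of any component $\{t=0\}$ of $D$.
\end{setup}

\begin{lemma}\label{lem-basic}
An endomorphism $f$ of an affine variety $X$ is expanding if and only if there
are $q>1$ and $c>0$ such that
\begin{equation}\label{eq-exp}
\rho\ \le\ c\,q^{-k}\,\rho\circ f^k+c\qquad\text{for all }k\ge0 .
\end{equation}
This condition is independent of the embedding, and it implies that $f$ is
finite and surjective. It passes to iterates and to invariant closed
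subvarieties. If $f'$ lifts $f$ along a finite surjective morphism $X'\to X$,
then $f'$ is expanding if and only if $f$ is.
\end{lemma}

\begin{proof}
Clearly \eqref{eq-exp} implies that $f$ is expanding.
Conversely, if $f$ is expanding, then
$\rho\circ f^{k_0}-c_0\ge q_0(\rho-c_0)$ for some $k_0\ge1$, $q_0>1$ and $c_0\ge0$.
Iteration gives \eqref{eq-exp} for the multiples of $k_0$, with $q=q_0^{1/k_0}$.
The other values of $k$ follow, since $\rho\circ f=O(1+\rho)$.

The condition \eqref{eq-exp} is unaffected, apart from the value of $c$, when
$1+\rho$ is multiplied by a function lying between two positive constants.
This is the effect of changing the embedding.
By integral dependence, it is also the effect of replacing the function $\rho$
of $X'$ by the pullback of that of $X$.
Finally, \eqref{eq-exp} shows that $f$ is proper.
So $f$ is finite, and hence surjective. The remaining assertions are clear.
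\end{proof}

For the rest of this section, $X$ is smooth and affine, and $f$ satisfies
\eqref{eq-exp}.

\begin{lemma}\label{lem-mass}
For all $k\ge0$ we have
$$\int_Xd^{-k}(f^k)_*\omega\wedge\omega^{n-1}\le c\,q^{-k}\int_X\omega^n .$$
In particular, $\lambda_{n-1}(f)<d$, and so $d>1$.
\end{lemma}

\begin{proof}
The average $u=d^{-k}(f^k)_*\rho$ of $\rho$ over the fibres of $f^k$ is
plurisubharmonic.
By \eqref{eq-exp}, the $\omega$-plurisubharmonic function $v=c^{-1}q^ku-\rho$ is
bounded above. So it extends to an $\omega$-plurisubharmonic function on $\oX$, and
$$c^{-1}q^k\int_Xdd^cu\wedge\omega^{n-1}
\le\int_{\oX}(\omega+dd^cv)\wedge\omega^{n-1}=\int_X\omega^n .$$
This is the stated inequality. It shows that
$\int_X(f^k)^*\omega^{n-1}\wedge\omega=O((d/q)^k)$.
Dynamical degrees can be computed with any nef and big divisor \cite{Da}.
Hence $\lambda_{n-1}(f)\le d/q$.
\end{proof}

\begin{lemma}\label{lem-deg}
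Let $L'\subseteq L$ be stable fields such that $L$ is not algebraic over $L'$.
Then $\deg_{L'}f<\deg_Lf$.
In particular, $\C$ is the only stable field $L$ with $\deg_Lf=1$.
\end{lemma}

\begin{proof}
We use the product formula of Dinh and Nguy\^en \cite[Theorem 1.1]{DN}.
It says that if a dominant rational self-map $\varphi$ descends to $\psi$ along
a dominant rational map $\pi$, then
$\lambda_p(\varphi)=\max_j\lambda_j(\psi)\lambda_{p-j}(\varphi|\pi)$,
where the relative dynamical degrees $\lambda_i(\varphi|\pi)$ are at least $1$.

Let $h$ and $h'$ be the maps induced by $f$ on models of $L$ and $L'$, of
dimensions $m>m'$. Apply the formula to $f$ and $h$:
$$\lambda_m(h)\lambda_{n-m}(f|\pi)=\lambda_n(f)>\lambda_{n-1}(f)
\ge\lambda_{m-1}(h)\lambda_{n-m}(f|\pi).$$
Thus $\deg h>\lambda_{m-1}(h)$.
The formula for $h$ and $h'$ gives
$\lambda_{m-1}(h)\ge\lambda_{m'}(h')=\deg h'$.
\end{proof}

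\begin{lemma}\label{lem-bochner}
Elements of $\Log^p(X)$ which are linearly independent over $\C$ are linearly
independent over $K$.
\end{lemma}

\begin{proof}
Let $N_x\subseteq\Log^p(X)$ be the space of forms vanishing at $x\in X$.
For general $x$ we have $f^*N_{f(x)}=N_x$.
So the rational map $x\mapsto N_x$ to a Grassmannian intertwines $f$ with an
automorphism. By Lemma \ref{lem-deg}, this map is constant.
Its value consists of forms vanishing on a dense set, and so it is the zero subspace.
\end{proof}

\section{Proof of Theorem \ref{thm-log}}

Let $h$ be a finite surjective morphism between smooth varieties.
The sum over the local inverse branches of $h$ defines the trace $\Tr_h$.
It sends regular forms to regular forms, commutes with the exterior derivative,
and satisfies $\Tr_h\circ h^*=\deg h$; see for instance \cite{KT}.

\begin{proof}[Proof of Theorem \ref{thm-log}]
Since $X$ is smooth and affine, $H^*(X,\C)$ is the cohomology of the complex of
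global regular forms \cite{Groth}.
So $\Tr_{f^k}$ acts on the finite-dimensional space $H^p(X,\C)$, and it acts as
$d^k((f^k)^*)^{-1}$.
Thus a closed regular form $\eta$ is cohomologous to
$d^{-k}(f^k)^*\Tr_{f^k}\eta$.
It is therefore enough to show that $\Tr_{f^k}\eta$ is logarithmic for $k\gg1$.

We may assume that no coordinate $x_i$ vanishes identically on $X$. Write
$$\eta=\sum_Ib_I\,\frac{dx_{i_1}}{x_{i_1}}\wedge\cdots\wedge\frac{dx_{i_p}}{x_{i_p}},$$
where the $b_I$ are polynomials of degree at most $a$.
Take $k$ so large that $\varepsilon:=ac\delta q^{-k}<1$.
Extend $f^k$ to a finite morphism $\nu:Z\to\oX$, where $Z$ is a normal
compactification of $X$.

Let $P$ be a component of $D$.
Take a small polydisc around a general point of $P$, with coordinates
$(t,z_2,\dots,z_n)$ and $P=\{t=0\}$.
Its preimage under $\nu$ is a disjoint union of polydiscs.
On each of them, $\nu$ has the form $(s,z)\mapsto(s^e,z)$ for some $e\ge1$, and
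each $x_i$ is a unit times a power of $s$.
So $dx_i/x_i$ is a holomorphic combination of $\nu^*(dt/t)=e\,ds/s$ and the $dz_j$.
By \eqref{eq-delta} and \eqref{eq-exp}, we also have
$$|b_I|=O(|t|^{-\varepsilon})=O(|s|^{-e\varepsilon}).$$
Hence on this polydisc
$$\eta=\sum_J\phi_J(s,z)\,\nu^*\theta_J ,$$
where the $\theta_J$ are the $p$-fold wedge products of
$dt/t,dz_2,\dots,dz_n$, and each $\phi_J$ has a pole of order less than $e$
along $s=0$.
The sum $\sum_{\zeta^e=1}\phi_J(\zeta s,z)$ retains only the powers of $s$ with
exponent divisible by $e$. So it is a holomorphic function of $(t,z)$.

Thus $\Tr_{f^k}\eta$ is a section of $\Omega^p_{\oX}(\log D)$ outside a subset
of codimension at least two, and hence everywhere.
\end{proof}

We use Theorem \ref{thm-log} to construct the morphism to a torus.

\begin{proposition}\label{prop-alb}
Let $f$ be an expanding endomorphism of a smooth affine variety $X$.
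There are a torus $T$, an isogeny $g$ of $T$ and a morphism $\alpha:X\to T$ with
$\alpha\circ f=g\circ\alpha$, such that the following hold.
\begin{itemize}
\item[(1)] $\alpha^*:H^1(T,\Z)\to H^1(X,\Z)$ is an isomorphism.
\item[(2)] $\alpha$ is dominant, and $\alpha^*:H^*(T,\C)\to H^*(X,\C)$ is injective.
\item[(3)] If a subset $U\subseteq T$ contains a dense Zariski open set and
$g(U)\subseteq U$, then $U=T$.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem \ref{thm-log}, $H^1(X,\C)=F^1H^1(X,\C)$.
So its sub-Hodge structure $H^1(\oX,\C)$, which has weight one, is zero.
Hence both $M:=\OO(X)^*/\C^*$ and $H^1(X,\Z)$ are identified with the kernel of
$\bigoplus_i\Z D_i\to H^2(\oX,\Z)$, where the $D_i$ are the components of $D$.
Take units $u_1,\dots,u_r$ forming a basis of $M$, and put
$\alpha=(u_1,\dots,u_r)$. This gives (1).
Each $f^*u_i$ is a constant times a monomial in the $u_j$.
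So $f$ descends to a map $g$ of $T=(\C^*)^r$, which is an isogeny followed by a
translation.

By Lemma \ref{lem-bochner}, the forms $du_i/u_i$ are independent over $K$.
So $\alpha$ is dominant, and their wedge products are independent logarithmic
forms. This gives (2).

Norm $M_\R$ by $\|u\|=\max_i|\ord_{D_i}u|$.
For a unit $u$ we have $\bigl|\log|u|\bigr|\le a(1+\rho)$ for some $a$.
Let $u_{(k)}$ be the product of the values of $u$ over the fibres of $f^k$.
It is a unit, and \eqref{eq-exp} gives
$$\bigl|\log|u_{(k)}|\bigr|\le d^ka(1+c+cq^{-k}\rho).$$
So $\|u_{(k)}\|\le d^kac\delta q^{-k}$.
In $M_\R$ we have $u_{(k)}=d^k(f^*)^{-k}u$.
Thus $(f^*)^{-k}\to0$ on $M_\R$.
In particular $g$ has a fixed point, and after rescaling the $u_i$ it is an isogeny.

Write $T=\C^r/\Lambda$, and let $A$ be the linear map lifting $g$.
Then $A^{-k}\to0$.
The preimage under $g^k$ of the class of $\tau\in\C^r$ is the image of
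$A^{-k}(\tau+\Lambda)$.
As $k\to\infty$, these sets accumulate at every point of the compact torus
$\Lambda_\R/\Lambda$, which is Zariski dense in $T$.
So every point of $T$ has an iterated preimage in $U$. This gives (3).
\end{proof}

\section{The Fundamental Group}

In this section, $X$ is smooth and affine, and $f$ satisfies \eqref{eq-exp}.
Lengths are measured with $\omega$.

\begin{lemma}\label{lem-growth}
The group $\pi_1(X)$ has polynomial growth.
\end{lemma}

\begin{proof}
Let $B$ be the union of the branch loci of all the $f^k$.
It is a countable union of hypersurfaces. For $x\notin B$ put
$$\tau_k(x)=d^{-k}\sum_\varphi\|d\varphi_x\|^2,\qquad
\Psi(x)=\sum_{k\ge1}q^{k/4}\tau_k(x)^{1/2},$$
where $\varphi$ runs over the $d^k$ local inverse branches of $f^k$ at $x$, and
$\|\cdot\|$ is the Hilbert--Schmidt norm.
Lemma \ref{lem-mass} says that $\int_X\tau_k\,\omega^n=O(q^{-k})$.
Hence $\Psi\in L^2(X,\omega^n)$.
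A piecewise smooth path $\gamma$ in $X\setminus B$ has $d^k$ lifts under $f^k$.
By the Cauchy--Schwarz inequality, their average length is at most
\begin{equation}\label{eq-length}
\int_\gamma\tau_k^{1/2}\,ds\ \le\ q^{-k/4}\int_\gamma\Psi\,ds .
\end{equation}

Choose finitely many loops generating $\pi_1(X,x)$, each made of straight
segments in coordinate balls. Move their vertices, including $x$, slightly.
By Fubini's theorem, for almost every such choice the loops miss $B$ and $\Psi$
is integrable along each of them. Let $a\ge1$ bound these integrals.

By \eqref{eq-exp}, the preimages of the loops under all the $f^k$ lie in one
compact set $C$.
There is a number $N_0$ such that the paths in $C$ of length at most $1$ with
any given endpoints fall into at most $N_0$ homotopy classes in $X$.
Indeed, each is homotopic to a chain of boundedly many short geodesics whose
inner vertices belong to a fixed finite net of $C$.

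Let $\ell\ge2$, and let $k$ be the least integer with $q^{k/4}\ge a\ell$.
A word of length at most $\ell$ in the generators gives a loop $\gamma$ with
$\int_\gamma\Psi\,ds\le a\ell$.
By \eqref{eq-length}, some lift $\gamma'$ of $\gamma$ under $f^k$ has length at
most $1$. It lies in $C$ and joins two of the $d^k$ points of $f^{-k}(x)$.
The homotopy class of $\gamma'$ determines that of $\gamma=f^k\circ\gamma'$.
So these words represent at most
$$N_0\,d^{2k}=O\bigl(\ell^{\,8\log d/\log q}\bigr)$$
elements of $\pi_1(X,x)$.
\end{proof}

\begin{proposition}\label{prop-pi1}
There is a finite \'etale Galois cover $\tX\to X$ such that $\pi_1(\tX)$ is free
abelian and $f$ lifts to an expanding endomorphism of $\tX$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-growth} and Gromov's theorem \cite{Gromov}, $\pi_1(X)$ is
virtually nilpotent.
So it has a torsion-free nilpotent normal subgroup of some finite index $m$.
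Let $\Gamma\subseteq\pi_1(X)$ be the subgroup generated by all $m$-th powers.
It is normal, torsion-free and nilpotent.
Its index is finite, because a finitely generated virtually nilpotent torsion
group is finite.
It is preserved by every endomorphism of $\pi_1(X)$.
So $f$ lifts to the corresponding cover $\tX$, and the lift is expanding by
Lemma \ref{lem-basic}.

By Proposition \ref{prop-alb}, the cup product
$\bigwedge^2H^1(\tX,\Q)\to H^2(\tX,\Q)$ is injective.
It factors through $\bigwedge^2H^1(\Gamma,\Q)\to H^2(\Gamma,\Q)$.
The kernel of the latter map is $\operatorname{Hom}(\Gamma_2/\Gamma_3,\Q)$,
where $\Gamma_\bullet$ is the lower central series (cf.~\cite{Su}).
So $\Gamma_2/\Gamma_3$ is finite, and then so is $\Gamma_i/\Gamma_{i+1}$ for
every $i\ge2$.
Hence $\Gamma_2$ is finite, and therefore trivial.
\end{proof}

\section{Unramified Quotients}\label{sec-quot}

In this section $X$ is any smooth quasi-projective variety, and $f$ is any
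finite surjective endomorphism of $X$.
We show that the degree of $f$ on two natural quotients of $X$ is controlled by
the fundamental group.

\begin{theorem}\label{thm-quot}
Let $i(f)$ be the index of $f_*\pi_1(X)$ in $\pi_1(X)$.
\begin{itemize}
\item[(1)] The function field $L$ of the maximal rationally connected quotient
of $\oX$ is stable, and $\deg_Lf\le i(f)$.
\item[(2)] There is a stable field $L$, algebraically closed in $K$, such that
$\Log^p(X)\subseteq\Omega^p_{L/\C}$ for all $p$ and $\deg_Lf\le i(f)$.
\end{itemize}
\end{theorem}

\begin{setup}{\bf Some notation.}\label{setup-quot}

Let $L\ne\C$ be a stable field which is algebraically closed in $K$.
The fields $f^*K\subseteq(f^*K)L\subseteq K$ give a factorization
$$f:X\longrightarrow W\longrightarrow X$$
with $W$ normal.
As $f^*L$ is algebraically closed in $f^*K$, the map $W\to X$ has degree
$\deg_Lf$. Therefore
\begin{equation}\label{eq-index}
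\deg_Lf\le i(f)\quad\text{if $W\to X$ is \'etale.}
\end{equation}

Let $Y$ be a smooth projective model of $L$, of dimension $m$, and let
$\pi:X\dashrightarrow Y$ be the induced map.
We call $Y$ {\it neat} if every prime divisor of $X$ dominates either $Y$ or a
prime divisor of $Y$.
On a given model, only finitely many prime divisors of $X$ fail this condition.
Their valuations restrict to divisorial valuations of $L$, which can be
extracted by blowing up $Y$.
So neat models exist, and a smooth model dominating a neat one is neat.
If a prime divisor $E$ on a smooth model of $X$ dominates a prime divisor
$P\subset Y$, then near a general point of $E$ there are analytic coordinates in
which $E=\{b=0\}$, $P=\{y_1=0\}$ and
\begin{equation}\label{eq-local}
\pi(b,y_2,\dots,y_n)=(b^e,y_2,\dots,y_m).
\end{equation}

Fix a very ample divisor $H$ on $\oX$.
The rational map $h_k=\pi\circ f^k:\oX\dashrightarrow Y$ is defined on an open
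set $U_k$ whose complement has codimension at least two.
Let $\gamma_k$ be the pushforward by $h_k$ of a general complete intersection of
$n-1$ members of $|H|$. This is a movable class on $Y$.
We write $\mu_k$ for the slope with respect to $\gamma_k$, and refer to
\cite[\S2]{CP} for its properties.
\end{setup}

\begin{lemma}\label{lem-slope}
In the notation of \ref{setup-quot}, let $Y$ be neat.
Let $\Delta\subset Y$ be a reduced SNC divisor, possibly zero, no component of
which is dominated by a prime divisor of $X$.
\begin{itemize}
\item[(1)] There is a constant $c_1\ge0$ such that $\mu_k(\mathcal{A})\le c_1$
for all $k,j\ge0$ and all non-zero coherent subsheaves
$\mathcal{A}\subseteq\Omega^j_Y(\log\Delta)$.
\item[(2)] If $W\to X$ is not \'etale, then
$(K_Y+\Delta)\cdot\gamma_k\to-\infty$ as $k\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The finite map $f^k$ sends prime divisors of $X$ to prime divisors of $X$.
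So the divisor $h_k^*\Delta$ on $U_k$ is supported in $D$.
Hence we have injections
$$h_k^*\Omega^j_Y(\log\Delta)\longrightarrow\Omega^j_{\oX}(\log D)|_{U_k}.$$
If $\mathcal{A}$ has rank $a$, then $h_k^*\det\mathcal{A}$ extends to an
invertible subsheaf of $\bigwedge^a\Omega^j_{\oX}(\log D)$ of $H$-degree
$a\,\mu_k(\mathcal{A})$.
The degrees of the invertible subsheaves of these finitely many vector bundles
are bounded above.

(2) Let $\mathcal{L}\subseteq\Omega^m_X$ be the saturated invertible subsheaf
which is generically spanned by $\Omega^m_{L/\C}$.
Since $L$ is stable, pullback of forms gives a non-zero map
$f^*\mathcal{L}\to\mathcal{L}$. Let $R\ge0$ be its zero divisor on $X$.

We claim that $R\neq0$.
By purity of the branch locus, $W\to X$ ramifies along a prime divisor.
Let $E\subset X$ be a prime divisor over it, and put $B=f(E)$.
Then $f$ ramifies along $E$.
The field extension corresponding to $W\to X$ has the form
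$K\subseteq K\otimes_LL'$ with $L'/L$ finite.
If $B$ dominated $Y$, then $\OO_{X,B}$ would contain $L$.
Its integral closure in $K\otimes_LL'$ would then be the \'etale algebra
$\OO_{X,B}\otimes_LL'$, a contradiction.
So $B$ dominates a prime divisor of $Y$.
In the coordinates \eqref{eq-local} along $B$, the sheaf $\mathcal{L}$ is
generated by $db\wedge dy_2\wedge\dots\wedge dy_m$.
As $f^*b$ vanishes to order at least two along $E$, the pullback of this
generator vanishes along $E$. Thus $E\le R$, and the claim follows.

On $U_k\cap X$, and away from a subset of codimension at least two, the map
$h_k^*\OO_Y(K_Y+\Delta)\to\Omega^m_X$ factors through
$(f^k)^*\mathcal{L}\to\mathcal{L}$.
So it vanishes along $\sum_{i<k}(f^i)^*R$.
Since $f$ is finite and surjective, each $(f^i)^*R$ is a non-zero effective
divisor, and its closure in $\oX$ has $H$-degree at least $1$.
Hence $\Omega^m_{\oX}(\log D)$ has an invertible subsheaf of degree at least
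$(K_Y+\Delta)\cdot\gamma_k+k$. These degrees are bounded above.
\end{proof}

We need two results on foliations of a projective manifold.
\begin{itemize}
\item[(F1)] If an algebraic subvariety of positive dimension, tangent to the
foliation, passes through a general point, then the foliation is the pullback of
a foliation on a variety of smaller dimension under a dominant rational map
\cite[Lemma 2.4]{LPT}.
\item[(F2)] If the minimal slope of the foliation with respect to some movable
class is positive, then its leaves are algebraic \cite[Theorem 1.1]{CP}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-quot}]
(1) The field $L$ is stable by \cite[Theorem IV.5.5]{Ko}, and it is
algebraically closed in $K$. We may assume $L\neq\C$.
A neat model $Y$ is not uniruled \cite{GHS}, and so $K_Y$ is pseudo-effective
\cite{BDPP}. Thus $K_Y\cdot\gamma_k\ge0$ for all $k$.
Now apply Lemma \ref{lem-slope}(2) with $\Delta=0$, and \eqref{eq-index}.

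(2) Let $\mathcal{K}$ consist of the vector fields $\xi$ such that
$\iota_\xi\eta=0$ for all logarithmic forms $\eta$ of positive degree.
These forms are closed, so their Lie derivatives along such $\xi$ vanish too.
It follows that $\mathcal{K}$ is a foliation.
Since $f^*$ is bijective on logarithmic forms, we have
$df(\mathcal{K}_x)=\mathcal{K}_{f(x)}$ for general $x$.

Write $\mathcal{K}$ as the pullback of a foliation $\mathcal{K}_Y$ under a
dominant rational map $\pi:X\dashrightarrow Y$, with $\dim Y$ minimal.
We may assume that $L=\C(Y)$ is algebraically closed in $K$.
By (F1) and minimality,
\begin{itemize}
\item[($*$)] $Y$ is not covered by positive-dimensional subvarieties tangent to
$\mathcal{K}_Y$.
\end{itemize}
The images under $\pi\circ f$ of the general fibres of $\pi$ are tangent to
$\mathcal{K}_Y$ and cover $Y$. So they are points, and $L$ is stable.
Logarithmic forms are killed by contraction with, and by the Lie derivative
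along, the vector fields tangent to the fibres of $\pi$.
So they belong to $\Omega^*_{L/\C}$.
Regarded as rational forms on $Y$, they have $\mathcal{K}_Y$ as their common kernel.

It remains to bound $\deg_Lf$, and we may assume $L\neq\C$.
Choose $Y$ neat and such that the union $\Delta$ of the polar divisors of these
forms is SNC.
Each component $P$ of $\Delta$ is dominated by a prime divisor $E$ on some
smooth model of $X$, and our forms have at most logarithmic poles along $E$.
By \eqref{eq-local}, they have at most logarithmic poles along $P$, and a
non-zero residue along $P$ gives a non-zero residue along $E$.
So they are sections of $\Omega^*_Y(\log\Delta)$, and no such $E$ is a divisor
of $X$. Thus Lemma \ref{lem-slope} applies.

Suppose that $W\to X$ is not \'etale.
Then $\mathcal{T}=T_Y(-\log\Delta)$ satisfies $\mu_k(\mathcal{T})>c_1$ for some $k$.
Let $\mathcal{G}\subseteq\mathcal{T}$ be the maximal destabilizing subsheaf.
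It is semistable of slope $\mu>c_1\ge0$.
Contraction with a logarithmic $p$-form is a map
$\mathcal{G}\to\Omega^{p-1}_Y(\log\Delta)$.
A non-zero image would have slope at least $\mu$, contrary to
Lemma \ref{lem-slope}(1). So $\mathcal{G}\subseteq\mathcal{K}_Y$.

The Lie bracket induces an $\OO_Y$-linear map
$\bigwedge^2\mathcal{G}\to\mathcal{T}/\mathcal{G}$.
Modulo torsion, the source is zero or semistable of slope $2\mu$.
The non-zero subsheaves of the target have slope less than $\mu$.
So this map vanishes.
Hence the saturation of $\mathcal{G}$ in $T_Y$ is a non-zero foliation contained
in $\mathcal{K}_Y$, and its minimal slope is at least $\mu>0$.
By (F2) its leaves are algebraic, which contradicts ($*$).
So $W\to X$ is \'etale, and \eqref{eq-index} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

\begin{proposition}\label{prop-coh}
Let $X$ be a smooth affine variety with an expanding endomorphism $f$, and
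suppose that $\pi_1(X)\cong\Z^r$.
Then the morphism $\alpha:X\to T$ of Proposition \ref{prop-alb} induces
isomorphisms on fundamental groups and on rational cohomology.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition \ref{prop-alb}(1).
It gives
$$i(f)=\deg g=\deg_{\C(T)}f .$$
Let $L$ be as in Theorem \ref{thm-quot}(2), and write $\alpha=(u_1,\dots,u_r)$.
Since $du_i/u_i\in\Omega^1_{L/\C}$ and $L$ is algebraically closed in $K$, we
have $\C(T)\subseteq L$.
As $\deg_Lf\le i(f)$, Lemma \ref{lem-deg} shows that $L$ is algebraic over $\C(T)$.
So $\Omega^p_{L/\C}$ has dimension $\binom rp$ over $L$.
By Theorem \ref{thm-log} and Lemma \ref{lem-bochner},
$$\dim H^p(X,\C)=\dim\Log^p(X)\le\binom rp=\dim H^p(T,\C).$$
Since $\alpha^*$ is injective, it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-pi1}, we may replace $X$ by $\tX$ and assume that
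$\pi_1(X)\cong\Z^r$.
Take $\alpha$, $T$ and $g$ from Proposition \ref{prop-alb}.
Then (3) is Proposition \ref{prop-coh}.
Put $F_t=\alpha^{-1}(t)$ and $s=n-r$.

The \'etale cover $X_1=X\times_{T,g}T$ of $X$ is connected, by (3).
So the finite morphism $h=(f,\alpha):X\to X_1$ is surjective.
In particular, $f$ maps $F_t$ onto $F_{g(t)}$ for every $t\in T$.

\medskip\noindent
{\it Step 1: $\alpha$ is smooth and surjective.}
Let $U$ be the set of $t$ such that $F_t\neq\emptyset$ and $\alpha$ is smooth
along $F_t$. It contains a dense Zariski open set, by generic smoothness.
If $\alpha$ is smooth at $x$, then so is $\alpha\circ f=g\circ\alpha$, and hence
$\alpha$ is smooth at $f(x)$.
So $g(U)\subseteq U$, and $U=T$ by Proposition \ref{prop-alb}(3).

\medskip\noindent
{\it Step 2: the fibres are $\Q$-acyclic.}
Consider the constructible sheaves $\mathcal{H}^j=R^j\alpha_!\C$, whose stalks
are the groups $H^j_c(F_t,\C)$.
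The trace makes $\C$ a direct summand of $h_*\C=h_!\C$.
By base change, $g^*\mathcal{H}^j$ is a direct summand of $\mathcal{H}^j$.
So if $\mathcal{H}^j$ is locally constant near $t$, then it is locally constant
near $g(t)$.
By Proposition \ref{prop-alb}(3), $\mathcal{H}^j$ is a local system on all of $T$.
Comparing ranks, we get $g^*\mathcal{H}^j\cong\mathcal{H}^j$.

Thus $g^*$ permutes the finitely many characters of $\pi_1(T)$ which occur in
the $\mathcal{H}^j$.
Each of them is trivial on the image of $g_*^m-1$ for some $m\ge1$.
This image has finite index, since the eigenvalues of $g_*$ have modulus greater
than $1$ by the proof of Proposition \ref{prop-alb}.
So all these characters have order dividing some $N\ge1$.
Pull $\alpha$ back by the $N$-th power map of $T$.
The fibres do not change, $f$ lifts, and the fundamental group is still $\Z^r$.
So in this step we may assume that all $\mathcal{H}^j$ have unipotent monodromy.

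Let $b$ be the least integer with $\mathcal{H}^b\neq0$.
Since $T$ is homeomorphic to $(S^1)^r\times\R^r$, we have
$H^a_c(T,\mathcal{H}^j)=0$ for $a<r$ and all $j$.
By unipotence we also have
$$H^r_c(T,\mathcal{H}^b)\cong H^0(T,\mathcal{H}^b)\neq0 .$$
The Leray spectral sequence gives $H^{r+b}_c(X,\C)\neq0$.
By Poincar\'e duality, $H^{2n-r-b}(X,\C)\neq0$.
So $2n-r-b\le r$ by Proposition \ref{prop-coh}; that is, $b\ge2s$.
Hence only $\mathcal{H}^{2s}$ is non-zero.
Its monodromy permutes the components of a general fibre transitively, because
$X$ is irreducible.
A unipotent permutation matrix is the identity, so $\mathcal{H}^{2s}$ has rank one.
By Poincar\'e duality on the smooth fibres, every $F_t$ is $\Q$-acyclic.
In particular, $F_t$ is connected and $e(F_t)=1$.

\medskip\noindent
{\it Step 3: the fibres are simply connected and rationally connected.}
We may assume $s\ge1$.
Suppose first that $t$ is $g$-periodic.
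Then an iterate of $f$ restricts to an expanding endomorphism of $F_t$.
By Propositions \ref{prop-pi1} and \ref{prop-coh}, $F_t$ has a finite \'etale
cover $F'$ with the fundamental group and the rational cohomology of a torus $T'$.
The degree of this cover equals $e(F')=e(T')$.
So $T'$ is a point, the degree is $1$, and $F_t$ is simply connected.
By Theorem \ref{thm-quot}(1) and Lemma \ref{lem-deg}, $F_t$ is rationally connected.

Now let $U$ be the set of $t$ for which $F_t$ has both properties.
Over a dense Zariski open subset of $T$, the map $\alpha$ is a topological fibre
bundle \cite[Corollaire 5.1]{Ve} and has a smooth projective relative
compactification.
This open set contains a periodic point, since all torsion points of order prime
to $\deg g$ are periodic.
Rational connectedness is deformation invariant \cite[Theorem IV.3.11]{Ko}.
So this open set is contained in $U$.

Let $t\in U$. Since $F_t\to F_{g(t)}$ is finite and surjective, the image of
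$\pi_1(F_t)$ has finite index. So $\pi_1(F_{g(t)})$ is finite.
The universal cover $F''$ of $F_{g(t)}$ is a finite image of $F_t$, and hence is
$\Q$-acyclic. Its degree over $F_{g(t)}$ is therefore $e(F'')=1$.
Clearly $F_{g(t)}$ is also rationally connected.
So $g(U)\subseteq U$, and $U=T$.

\medskip
This proves (1) and (2).
The base and the fibres of $\alpha$ are rationally connected, and so $X$ is
rationally connected by \cite{GHS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-torus}]
Assume (1). Passing to the Galois closure, write $X=T/G$, where a group $G$ of
order $m$ acts freely on a torus $T$.
Each element of $G$ acts as a group automorphism followed by a translation, and
the translations form a cocycle.
Since $m$ kills $H^1(G,T)$ and $T$ is divisible, we can choose the origin of $T$
so that the translations are $m$-torsion.
Then $t\mapsto t^{m+1}$ commutes with $G$.
It descends to an \'etale endomorphism of $X$, which is expanding by
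Lemma \ref{lem-basic}. So (2) and (3) hold.

Assume (2) or (3), and apply Theorem \ref{thm-main}.
It suffices to show that $r=n$, for then $\alpha$ is an isomorphism.
In case (2), the fibre over the origin is simply connected and has a finite
\'etale expanding endomorphism, necessarily of degree $1$.
By Lemma \ref{lem-mass}, this fibre is a point.
In case (3), take a connected finite \'etale cover $X''$ of both $X'$ and $\tX$.
Then $H^n(X'',\Q)\neq0$.
By Theorem \ref{thm-main}(3), $X''$ is the pullback of $\tX$ under an isogeny
onto $T$. So it is smooth over an $r$-dimensional torus with $\Q$-acyclic fibres.
The Leray spectral sequence with compact supports and Poincar\'e duality give
$H^j(X'',\Q)=0$ for $j>r$. Hence $r=n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-acyclic}]
Either hypothesis forces $r=0$ in Theorem \ref{thm-main}.
Then $e(\tX)=1$, and so $\tX=X$.
Thus $X$ is simply connected and $\Q$-acyclic, and its units are constant.
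Since $\oX$ is rationally connected, $\Pic(\oX)=H^2(\oX,\Z)$.
So $\Pic(X)$ embeds in $H^2(X,\Z)=0$.

The case $n=1$ is clear. Let $n=2$.
As $\deg f>1$ and $X$ is simply connected, $f$ is not \'etale.
So $X$ has log Kodaira dimension $-\infty$ by \cite[Theorem 2]{Ii}.
A smooth factorial affine surface with constant units and log Kodaira dimension
$-\infty$ is isomorphic to $\A^2$ \cite{Fu, MS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-hom}]
The squaring map of $(\C^*)^r\times\A^{n-r}$ is expanding.
Conversely, let $X$ be homogeneous under $G$ and have an expanding endomorphism.
Take $\alpha:\tX\to T$ from Theorem \ref{thm-main}.
After replacing $G$ by a finite cover, we may assume that it acts transitively on $\tX$.
The units of $\OO(\tX)$ are eigenvectors of $G$ \cite{Ro1}.
So $\alpha$ is equivariant for a homomorphism $G\to T$.
The identity component $G_1$ of its kernel contains $[G,G]$ and acts
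transitively on a fibre $F$ of $\alpha$.

By Mostow's theorem \cite{Mo}, $F$ retracts by deformation onto an orbit of a
maximal compact subgroup of $G_1$.
This orbit is a closed, simply connected and $\Q$-acyclic manifold, and so it is
a point.
The Zariski closure of the compact subgroup is a Levi subgroup of $G_1$, and it
fixes this point.
Hence the solvable radical of $G$ acts transitively on $\tX$, and so on $X$.
A homogeneous space of a connected solvable linear group is isomorphic to the
product of a torus and an affine space \cite{Ro2}.
\end{proof}

\end{document}
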